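\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage[intlimits]{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{\bf Neutrino Signals from Dark Matter Decay\\ through Arbitrary Local Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Neutrino limits on the dark matter lifetime exist for a short list of benchmark channels. We extend them to every decay described at leading order by local operators of dimension at most $d$, for any dark matter spin and any number of light decay products. We find the complete set of prompt neutrino spectra. Apart from a line, they are the functions $x^2q(x)$, where $x=2E/m_{\text{DM}}$ and $q$ is a polynomial of degree at most $d-5$ that is non-negative for all $x\le1$. Scalar and spin-1/2 candidates each fill this set, so the prompt spectrum cannot tell them apart even in a perfect detector. We also obtain the exact minimum of the event rate over all operators. In a simple model of the detector response, the IceCube line searches then bound the lifetime for all operators up to dimension six. The bound is at least 21\,\% of the line limit at a nearby mass for each emitted neutrino, and at least 70\,\% if only neutrinos are emitted.
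\end{abstract}

\newpage

\section{Introduction}

Dark matter has to outlive the Universe, but it need not be stable. If the symmetry that protects it is broken at a high scale, it decays through local operators suppressed by that scale. A dimension-six operator generated near the scale of Grand Unification, for instance, gives a TeV particle a lifetime within reach of indirect searches~\cite{Eichler}. We do not know which operators are present, and many of them lead to three or more particles in the final state.

Covi, Grefe, Ibarra and Tran~\cite{CGIT} computed the neutrino signal for twelve decay channels, and derived Super-Kamiokande bounds and IceCube prospects for them. They also found that their scalar and fermionic examples look very similar after the energy resolution is included. The limits have since improved by orders of magnitude~\cite{EIP,EGH,IC18,Arguelles}. They reach $10^{28}$\,s above 10\,TeV~\cite{IC18}. At lower masses, the dedicated IceCube line search reaches $10^{27}$\,s~\cite{IC23}, and the latest DeepCore analysis extends down to 5\,GeV~\cite{IC25}.

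Each of these limits refers to a chosen spectrum. The latest analysis uses two-body benchmarks and notes that multi-body final states are not covered~\cite{IC25}. The closest approach to a general limit that we know of is due to El Aisati, Gustafsson and Hambye~\cite{EGH}, who constrained the shapes $dN/dE\propto E^0,E^1,E^3$. Spectra for particular families of operators were computed in~\cite{Carone,Cheng,EGHS}, in the tradition of Michel's analysis of muon decay~\cite{Michel}. Tang~\cite{Tang} pointed out that contact interactions with massless products give polynomial spectra, and polynomials also arise in cascade decays~\cite{GCH}. Polynomial form alone does not give a limit, however. For that one has to know which polynomials occur, and how soft they can be when many operators interfere.

We answer this question completely. To our knowledge, the characterisation of the possible spectra, the optimal rate bounds and the resulting operator-independent limits are new. We analyse no new data, and the two-body limits are an input that we do not strengthen. The gain is that they now extend, with a known loss, from the benchmark channels to all local operators that emit neutrinos.

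In section~\ref{Fluxes} we fix the notation and the class of decays. In section~\ref{Spectra} we determine the possible spectra. In section~\ref{Bounds} we derive the minimal rates and the lifetime bounds, and discuss what a measured spectrum can reveal. We conclude in section~\ref{Conclusions}.

\section{Neutrino Fluxes}
\label{Fluxes}

Let $m$ and $\tau$ be the mass and lifetime of the dark matter particle, and let $x=2E/m$. We denote by $F(x)\,dx$ the number of \emph{prompt} neutrinos and antineutrinos per decay, that is, of those created at the decay vertex. Their flux from the Galactic halo is
\begin{equation}
 \frac{dJ_{\text{halo}}}{dx}=\frac{F(x)}{4\pi\,m\,\tau}\int_{\text{l.o.s.}}\rho_{\text{halo}}\,dl\,.
 \label{flux}
\end{equation}
As in~\cite{IC23}, we take equal fluxes of all flavours, and of neutrinos and antineutrinos, at the Earth. Secondary neutrinos from the decays of other products can only increase the signals used below, so we leave them out.

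We define the multiplicity, averages, mean and relative variance by
\begin{equation}
 N=\int_0^1F\,dx\,,\qquad \av{A}=\frac1N\int_0^1A\,F\,dx\,,\qquad \bar x=\av{x},\qquad w=\frac{\av{x^2}}{\bar x^2}-1\,.
\end{equation}
Prompt neutrinos carry a fraction $f_\nu=N\bar x/2$ of the decay energy. If every decay emits a neutrino then $N\ge1$. For a gauge singlet far above the weak scale, each lepton doublet in the final state contributes $1/2$ to $N$.

The expected number of events in any selection is linear in $F$. At fixed mass it is therefore proportional to $N\av{A}/\tau$, where the acceptance $A(x)\ge0$ includes the cross-section, the energy resolution, the cuts and, if desired, the redshifted extragalactic flux.

\paragraph{Decay Operators}

We allow any finite sum of Lorentz-invariant local operators that are linear in the dark matter field and have dimension at most $d$, with $d\ge5$. The coefficients are arbitrary, and all interference terms are kept. The decay products may be Standard Model particles or new light states. A dark matter field of spin $S$ is assigned dimension $1+S$. This is the canonical value for $S=0$ and $S=1/2$, while a massive vector counts like a field strength.

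We make two approximations. Firstly, we work at first order in these operators and at zeroth order in all other couplings, so radiative corrections are neglected. Secondly, we neglect the masses of the decay products, treating longitudinal gauge bosons as Goldstone bosons. Decays through on-shell intermediate particles are not local and are not covered.

\section{Neutrino Spectra}
\label{Spectra}

The central result of this paper is that the possible prompt spectra are, up to normalisation, exactly
\begin{equation}
 \boxed{\;
 \begin{gathered}
 F(x)=c\,\delta(1-x)+x^2q(x)\,,\qquad 0\le x\le1\,,\\
 c\ge0\,,\qquad \deg q\le d-5\,,\qquad q(x)\ge0\ \text{ for all real }x\le1\,,
 \end{gathered}\;}
 \label{cone}
\end{equation}
where $q$ is a polynomial and the line has unit weight on $[0,1]$. Every decay of a particle of any spin gives a spectrum of this form. Conversely, every shape of this form is produced both by a scalar and by a spin-1/2 particle. Note that the positivity condition includes negative $x$.

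Two-body decays give the line. The conditions~(\ref{cone}) are preserved under addition. To show that they are necessary, it is therefore enough to treat one particle in one final state of $n\ge3$ particles with fixed helicities. We let this particle have arbitrary helicity $h$. We call its momentum $p$, the other momenta $p_2,\dots,p_n$, and their sum $Q$. The dark matter momentum is $P=p+Q$, so that
\begin{equation}
 2\,p\cdot Q=m^2x\,,\qquad Q^2=m^2(1-x)\,.
 \label{kin}
\end{equation}

\subsection{Degree of the Polynomial}

We use spinor variables~\cite{AHH,SW}. A massless momentum is written $p_{\alpha\dot\alpha}=\lambda_\alpha\tilde\lambda_{\dot\alpha}$. The wave function of the dark matter particle is a product of $2S$ spinors $\lambda^I$ or $\tilde\lambda^I$, symmetrised in the spin indices $I$.

A massless scalar, a Weyl fermion and a field strength contribute 0, 1 and 2 spinors to the amplitude. Each field, including the dark matter field, thus has dimension one plus half its number of spinors. A derivative has dimension one and contributes two spinors. There are $n+1$ fields, so the amplitude $\mathcal M$ is a Lorentz-invariant polynomial in the spinors of degree at most $2k$, where
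\begin{equation}
 k=d-n-1\,.
\end{equation}

In every term of $\mathcal M$ the numbers of spinors $\lambda$ and $\tilde\lambda$ of the chosen particle differ by $s=2|h|$. We take $\lambda$ to be in excess, the other case being the complex conjugate. Pairing each $\tilde\lambda$ with one $\lambda$ gives
\begin{equation}
 \mathcal M=\lambda_{\alpha_1}\cdots\lambda_{\alpha_s}\,T^{\alpha_1\dots\alpha_s}(p)\,,
\end{equation}
where $T$ is covariant and polynomial in the four-vector $p$ and in the spinors of the other particles. The squared amplitude, summed over the dark matter spin, is
\begin{equation}
 W=\sum_{\text{spin}}p_{\alpha_1\dot\beta_1}\cdots p_{\alpha_s\dot\beta_s}\;T^{\alpha_1\dots\alpha_s}(p)\,\big[T^{\beta_1\dots\beta_s}(p)\big]^* .
 \label{W}
\end{equation}
Since the helicities are fixed, the spinors $\lambda_i$ and $\tilde\lambda_i$ of any other product occur equally often in each term of $W$ and combine into $p_i$. The spin sum contracts the massive spinors in pairs, and each pair gives either $P$ or $m$ times an antisymmetric symbol. After substituting $P=p+Q$, we see that $W$ is an invariant polynomial in $p,p_2,\dots,p_n$. Its total degree is at most $2k$, and every term has degree at least $s$ in $p$.

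The energy distribution is
\begin{equation}
 \frac{d\Gamma}{dx}\propto x\,I(x)\,,\qquad I(x)=\int d\Phi_{n-1}(Q)\,W\,,
 \label{I}
\end{equation}
where $d\Phi_{n-1}$ is the phase space of the other products. Its volume is proportional to $(Q^2)^{n-3}$.

Consider the integral of a product of $j$ of the momenta $p_2,\dots,p_n$. It is a tensor that is rotationally invariant in the rest frame of $Q$. It is therefore a sum of terms built from $a$ factors $Q^\mu$, $b$ factors $g^{\mu\nu}$ and $e$ factors $\epsilon^{\mu\nu\rho\sigma}Q_\sigma$, with $a+2b+3e=j$. By dimensional analysis the coefficient of such a term is a constant times $(Q^2)^{n-3+b+e}$. The integral is thus $(Q^2)^{n-3}$ times a homogeneous polynomial of degree $j$ in $Q$.

It follows that $I=(Q^2)^{n-3}\,r(p,Q)$, where $r$ is an invariant polynomial of total degree at most $2k$ and of degree at least $s$ in $p$. Since $p^2=0$, it is a polynomial of degree at most $k$ in $p\cdot Q$ and $Q^2$, and it is divisible by $(p\cdot Q)^s$. With equation~(\ref{kin}) we obtain
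\begin{equation}
 I(x)=x^s\,q(x)\,,\qquad \deg q\le(n-3)+k-s=d-4-s\,,
 \label{degree}
\end{equation}
where $q$ contains the factor $(1-x)^{n-3}$. Neither the multiplicity nor the spin appears in the degree bound. For a neutrino $s=1$, which gives the prefactor and the degree in equation~(\ref{cone}).

\subsection{Positivity at Negative Energy}

For $0<x<1$ we have $q\ge0$, because $W$ is a sum of squared moduli. Now take $x<0$, and set $P=(m,\vec0\,)$ and $p=\frac12xm\,(1,\hat n)$. The vector $Q=P-p$ is future-directed and timelike, so the integral in equation~(\ref{I}) still runs over physical momenta with a positive measure.

The reduction of equation~(\ref{W}) to a polynomial used only that $P$ and $p_2,\dots,p_n$ are physical on-shell momenta and that $p$ is real. The same polynomial therefore represents $W$ at negative $x$. A real null vector of negative energy has the form $p_{\alpha\dot\beta}=-\mu_\alpha(\mu_\beta)^*$ for some spinor $\mu$, so that
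\begin{equation}
 W=(-1)^s\sum_{\text{spin}}\big|\mu_{\alpha_1}\cdots\mu_{\alpha_s}T^{\alpha_1\dots\alpha_s}(p)\big|^2 .
\end{equation}
Hence $(-1)^sI(x)=|x|^sq(x)\ge0$. By continuity $q\ge0$ for all $x\le1$, which completes the proof that the conditions~(\ref{cone}) are necessary. Physically, $q$ at negative $x$ gives the cross-section of the crossed reaction, in which an antineutrino is absorbed by the dark matter particle.

\subsection{Scalar and Fermionic Candidates}
\label{converse}

For the converse we use a classical decomposition~\cite{PS}. A polynomial that is non-negative for $x\le1$ can be written as
\begin{equation}
 q(x)=\sum_iu_i(x)^2+(1-x)\sum_jv_j(x)^2 ,
 \label{sos}
\end{equation}
with real polynomials $u_i,v_j$ and with no term of higher degree than $q$. To see this, set $y=1-x$ and factorise $q$ over the reals. Up to a positive constant, the factors are squares, positive quadratics, and terms $y+a$ with $a\ge0$. Each has the form~(\ref{sos}), and this form is preserved under multiplication.

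Every spectrum~(\ref{cone}) is therefore a positive combination of the line and of the shapes
\begin{equation}
 x^2(1-x)^\varepsilon\,u(x)^2,\qquad \varepsilon\in\{0,1\}\,,\qquad 5+\varepsilon+2\deg u\le d\,.
 \label{extreme}
\end{equation}

To produce these shapes, let $\phi$ be a scalar and $\chi$ a spin-1/2 dark matter particle. Let $\psi$ be a massless neutral fermion and $a_1,a_2,a_3$ massless neutral scalars. Consider the operators
\begin{equation}
 \begin{array}{lccc}
  & \text{line} & \varepsilon=0 & \varepsilon=1\\[1mm]
  \text{scalar:}\quad & \phi\,(\nu\psi) & \quad\phi\,(\nu\psi)\,a_1\quad & \phi\,(\nu\psi)\,a_1a_2\\[1mm]
  \text{fermion:}\quad & (\chi\nu)\,a_1 & \quad(\chi\nu)\,a_1a_2\quad & (\chi\nu)\,a_1a_2a_3
 \end{array}
 \label{ops}
\end{equation}
of dimension 4, 5 and 6. In the last two columns $n=3+\varepsilon$. For the fermion, $W\propto p\cdot P\propto x$. For the scalar, $W\propto p\cdot p_\psi$, whose phase-space average is $p\cdot Q/(n-1)\propto x$. In both cases equation~(\ref{I}) gives the spectrum $x^2(1-x)^\varepsilon$.

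Contracting a derivative on the dark matter field with one on the neutrino multiplies the amplitude by $P\cdot p\propto x$ and raises the dimension by two. A sum of such operators multiplies the amplitude by any chosen $u(x)$, and so produces the shape~(\ref{extreme}) within dimension $d$. If each shape is given its own companion particles, the channels do not interfere and their weights are arbitrary. This proves the converse.

The individual shapes do not require new light particles. Far above the weak scale, the same amplitudes follow from the gauge-invariant operators $\phi\,\bar LHe$ and $(H^\dagger\Phi)\,\bar LHe$ for a scalar singlet $\phi$ or doublet $\Phi$. They also follow from $(\Psi H)(LH)$ and $(H^\dagger H)\,\chi LH$ for a fermion doublet $\Psi$ or singlet $\chi$.

\subsection{Examples}
\label{examples}

Up to dimension six, every prompt spectrum is a mixture of the three normalised shapes
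\begin{equation}
 \delta(1-x)\,,\qquad 3x^2,\qquad 12x^2(1-x)\,.
 \label{three}
\end{equation}
The Michel spectrum $2x^2(3-2x)$, used in~\cite{CGIT} for the decay into $\ell^+\ell^-\nu$, has weights $(0,\frac23,\frac13)$. As a check with another helicity, equation~(\ref{degree}) forces every prompt photon continuum at $d=6$ to be proportional to $x^3$. This agrees with the explicit calculation in~\cite{EGHS}.

For decays into $n$ neutrinos and nothing else we also know that $\int F\,dx=n$ and $\int xF\,dx=2$. For three neutrinos at $d=6$ we have $F=x^2(a+bx)$, and for four neutrinos at $d=7$ we have $F=x^2(1-x)(a+bx)$. The two sum rules then fix the spectra, whatever the Lorentz and flavour structure:
\begin{equation}
 F_{3\nu}=4x^2(6-5x)\,,\qquad F_{4\nu}=120\,x^2(1-x)^2 .
 \label{multinu}
\end{equation}

\section{Rates and Bounds}
\label{Bounds}

\subsection{Minimal Event Rates}
\label{minimal}

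Let $\eta_d[A]$ be the smallest value of $\av{A}$ over all operators of dimension at most $d$. For a mixture, $\av{A}$ is a weighted mean of its values for the components. The minimum is therefore reached on the line or on one of the shapes~(\ref{extreme}).

For these shapes $\av{A}$ is a ratio of two quadratic forms in the coefficients of $u$, with matrices $M^\varepsilon[A]$ and $M^\varepsilon[1]$, where
\begin{equation}
 M^\varepsilon_{ij}[A]=\int_0^1x^{2+i+j}(1-x)^\varepsilon A(x)\,dx\,,\qquad
 0\le i,j\le\left\lfloor\frac{d-5-\varepsilon}{2}\right\rfloor .
\end{equation}
The matrix $M^\varepsilon[1]$ is positive definite. The minimum of the ratio is thus the smallest root $z_\varepsilon$ of
\begin{equation}
 \det\big(M^\varepsilon[A]-z\,M^\varepsilon[1]\big)=0\,,
 \label{det}
\end{equation}
and we find
\begin{equation}
 \eta_d[A]=\min\{A(1),\,z_0,\,z_1\}\,,
 \label{eta}
\end{equation}
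with $z_1$ absent for $d=5$. This holds for any detector and any selection. It cannot be improved, since section~\ref{converse} turns the minimising eigenvector into an operator.

We evaluate it for three acceptances. The choice $A=x$ describes contained muons and showers well above threshold, $A=x^2$ describes through-going muons, and $A=\Theta(x-\frac12)$ counts the neutrinos above $m/4$. For $d\le6$ the matrices are numbers. At $d=7$ the matrices with $\varepsilon=0$ become $2\times2$, and at $d=8$ so do those with $\varepsilon=1$. Equation~(\ref{det}) then reads
\begin{equation}
 \begin{array}{lll}
  & \varepsilon=0 & \varepsilon=1\\[1mm]
  A=x: & 15z^2-20z+6=0\,, & 7z^2-8z+2=0\,,\\
  A=x^2: & 105z^2-108z+20=0\,, & 98z^2-77z+10=0\,,\\
  A=\Theta(x-\frac12):\ & 256z^2-352z+97=0\,,\quad & 512z^2-592z+93=0\,.
 \end{array}
\end{equation}
The results are collected in Table~\ref{rates}.

\begin{table}[t]
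 \centering
 \begin{tabular}{lcccc}
  \hline
  acceptance & $d=5$ & $d=6$ & $d=7$ & $d=8$\\
  \hline
  $x$ & $3/4$ & $3/5$ & 0.455 & 0.369\\
  $x^2$ & $3/5$ & $2/5$ & 0.242 & 0.164\\
  $\Theta(x-1/2)$ & $7/8$ & $11/16$ & 0.381 & $3/16$\\
  \hline
 \end{tabular}
 \caption{The minimum $\eta_d[A]$ of the rate per prompt neutrino over all operators of dimension at most $d$, relative to a neutrino of energy $m/2$. Decimals are rounded down.}
 \label{rates}
\end{table}

The first row is the smallest possible mean energy, which we call $\xi_d=\eta_d[x]$. For $A=x$ the roots of equation~(\ref{det}) are the zeros of a Jacobi polynomial with weight $x^2(1-x)^\varepsilon$, as in Chebyshev's classical extremal problem~\cite{Szego}. The smallest zero at degree $\ell$ behaves as $j_{2,1}^2/(4\ell^2)$, where $j_{2,1}\simeq5.14$ is the first positive zero of the Bessel function $J_2$~\cite{Szego}. Here $\ell\simeq d/2$, so $\xi_d\simeq26/d^2$ at large $d$. Even finely tuned interference thus softens the spectrum only as a power of the dimension.

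\subsection{Bounds from Event Counts}

Suppose that an event count gives the limit $\tau_{\nu\bar\nu}(m)$ for the decay into $\nu\bar\nu$. That decay has $N=2$ and $\av{A}=A(1)$. At the same confidence level, the same count gives for every operator
\begin{equation}
 \tau>\frac N2\,\frac{\eta_d[A]}{A(1)}\;\tau_{\nu\bar\nu}(m)\,.
 \label{count}
\end{equation}

For through-going muons, as treated in~\cite{CGIT}, the cross-section is proportional to the energy. If the muon threshold is negligible, the range is a concave function of the energy that vanishes at zero. Together these imply $A(x)\ge x^2A(1)$, so the second row of Table~\ref{rates} applies. For $N\ge1$, the Super-Kamiokande limit of~\cite{CGIT} on $\nu\bar\nu$, divided by five, thus covers all operators up to dimension six.

The third row can be compared directly with a measured flux. For a spherical halo with decreasing density, the column in every direction is at least the column $D_{\min}$ towards the anticentre. By equation~(\ref{flux}), the flux per flavour above $m/4$ is then everywhere at least $N\eta_d[\Theta]\,D_{\min}/(12\pi m\tau)$. An NFW profile with a local density of 0.4\,GeV\,cm$^{-3}$, a solar radius of 8.2\,kpc and a scale radius of 20\,kpc has $D_{\min}=1.06\times10^{22}$\,GeV\,cm$^{-2}$.

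Above 33\,TeV, the IceCube fit to starting events gives an astrophysical flux per flavour of $2.28\times10^{-18}(E/100\,\text{TeV})^{-2.84}$\,(GeV\,cm$^2$\,s\,sr)$^{-1}$~\cite{ICflux}. Its integral above 100\,TeV is $1.24\times10^{-13}$\,(cm$^2$\,s\,sr)$^{-1}$. For $m=400$\,TeV, the decay signal stays below this only if $\tau\gtrsim4\times10^{27}N$\,s for $d\le6$, or $\tau\gtrsim10^{27}N$\,s for $d\le8$. These two numbers are estimates without a confidence level, since they use the best-fit flux and omit electroweak radiation.

\subsection{Bounds from Line Searches}
\label{lines}

The IceCube searches~\cite{IC23,IC25} use energy information, so equation~(\ref{count}) has to be adapted. They estimate the background by scrambling the data in right ascension. A broad signal from the halo is therefore not absorbed into the background.

\paragraph{Detector Model}

We describe these searches with three assumptions:
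\begin{enumerate}
 \item The signal is small compared with the background, and the statistics is Gaussian.
 \item The logarithm $y$ of the reconstructed energy has a Gaussian distribution $G_\sigma(y-\ln E)$ of width $\sigma$.
 \item Over the relevant range of energies, the angular distributions do not depend on the energy, the effective area scales as $E^\alpha$, and the background flux scales as $E^{-\gamma}$, with $\alpha+\gamma\ge3$.
\end{enumerate}
The last inequality holds for atmospheric neutrinos, which have $\gamma\gtrsim3$, whenever the effective area does not fall with energy.

Let $\Delta_E$ be the event distribution for a unit halo flux of energy $E$, minus its scrambled version, and let $B$ be the background distribution. A search for a line at $E_0$ estimates the flux by weighting the background-subtracted counts with $\Delta_{E_0}/B$. Relative to its response at $E_0$, the response of this estimator to neutrinos of energy $E=tE_0$ is
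\begin{equation}
 R(t)=\frac{\int\Delta_E\,\Delta_{E_0}/B}{\int\Delta_{E_0}^2/B}
 =t^\kappa\exp\left(-\frac{\ln^2t}{4\sigma^2}\right),\qquad
 \kappa=\frac{\alpha+\gamma-1}{2}\ge1\,.
\end{equation}
Here the angular integrals cancel. We have inserted $\Delta_E\propto E^\alpha G_\sigma(y-\ln E)$ and $B\propto e^{(\alpha+1-\gamma)y}$ and performed the Gaussian integral over $y$.

\paragraph{Limit for a Given Spectrum}

For a given spectrum we use the line search at its mean energy, so that $t=x/\bar x$ and $\av{t}=1$. This is the search for decay into $\nu\bar\nu$ at the mass $\bar xm$. The choice depends on the hypothesis and not on the data, so there is no trials factor.

The variance of the estimator is set by the background. A spectrum is therefore excluded if it gives the estimator a larger mean than the excluded line does. By equation~(\ref{flux}) this happens when
\begin{equation}
 \frac{N\av{R}}{m\,\tau}>\frac{2}{\bar xm\;\tau_{\nu\bar\nu}(\bar xm)}\,.
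\end{equation}
Since $tF\,dx/N$ is a probability measure, Jensen's inequality gives
\begin{equation}
 \av{R}\ge\exp\left[(\kappa-1)\av{t\ln t}-\frac{\av{t\ln^2t}}{4\sigma^2}\right]\ge\exp\left(-\frac{w}{4\sigma^2}\right).
\end{equation}
In the second step we used $t\ln t\ge t-1$ and $t\ln^2t\le(t-1)^2$. The latter follows from $|v|\le2|\sinh(v/2)|$ with $v=\ln t$. The slopes $\alpha$ and $\gamma$ drop out, and we obtain
\begin{equation}
 \tau>f_\nu\;e^{-w/(4\sigma^2)}\;\tau_{\nu\bar\nu}(\bar xm)\,.
 \label{transfer}
\end{equation}

\paragraph{Limit for All Operators}

We already know that $\bar x\ge\xi_d$, and it remains to bound $w$. Applying the argument of section~\ref{minimal} to $(1-x)F$ gives
\begin{equation}
 \av{x(1-x)}\ge\beta_d\av{1-x},
\end{equation}
where $\beta_d$ is the smallest root of equation~(\ref{det}) for $A=x$, with the same matrix sizes and the weights $x^2(1-x)^{1+\varepsilon}$. The weight $x^2(1-x)$ was treated above. The weight $x^2(1-x)^2$ is symmetric, with mean $1/2$ and variance $1/28$. Its smallest root is thus $1/2$ for matrices of size one and $1/2-1/\sqrt{28}$ for size two.

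As in the Bhatia--Davis inequality~\cite{BD}, we now write $\av{x^2}\le(1+\beta_d)\bar x-\beta_d$ and maximise over $\bar x$:
\begin{equation}
 w\le\frac{1+\beta_d}{\bar x}-\frac{\beta_d}{\bar x^2}-1\le\frac{(1-\beta_d)^2}{4\beta_d}\equiv w_d\,.
 \label{width}
\end{equation}
Inserting both bounds into equation~(\ref{transfer}), we arrive at
\begin{equation}
 \boxed{\;\tau>N\,C_d\min_{\xi_dm\,\le\,m'\le\,m}\tau_{\nu\bar\nu}(m')\,,\qquad
 C_d=\frac{\xi_d}{2}\,e^{-w_d/(4\sigma^2)}\;}
 \label{final}
\end{equation}
for every spin and every combination of operators of dimension at most $d$. If the decay produces only neutrinos, then $f_\nu=1$ and $NC_d$ can be replaced by $C_d^\nu=e^{-w_d/(4\sigma^2)}$.

\begin{table}[t]
 \centering
 \begin{tabular}{lcccc}
  \hline
  & $d=5$ & $d=6$ & $d=7$ & $d=8$\\
  \hline
  $\beta_d$ & $3/5$ & $1/2$ & $(4-\sqrt2)/7$ & $1/2-1/\sqrt{28}$\\
  $w_d$ & $1/15$ & $1/8$ & 0.270 & 0.382\\
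  $C_d$ & 0.31 & 0.21 & 0.10 & 0.063\\
  $C_d^\nu$ & 0.83 & 0.70 & 0.47 & 0.34\\
  \hline
 \end{tabular}
 \caption{Guaranteed fraction of the line limit for $\sigma=0.3$, per prompt neutrino ($C_d$) and for decays into neutrinos only ($C_d^\nu$). Decimals are rounded in the conservative direction.}
 \label{factors}
\end{table}

The search~\cite{IC23} has a resolution of 30\,\% above 100\,GeV and a poorer one below. The constants grow with $\sigma$, so we give them in Table~\ref{factors} for $\sigma=0.3$. Unlike the entries of Table~\ref{rates}, they are not claimed to be optimal.

For the spectra of section~\ref{examples}, equation~(\ref{transfer}) can be applied directly:
\begin{equation}
 \begin{array}{llll}
  \ell^+\ell^-\nu:\ & \bar x=7/10\,,\ & w=13/147\,,\ & \tau>0.27\;\tau_{\nu\bar\nu}(7m/10)\,,\\
  3\nu: & \bar x=2/3\,, & w=1/10\,, & \tau>0.75\;\tau_{\nu\bar\nu}(2m/3)\,,\\
  4\nu: & \bar x=1/2\,, & w=1/7\,, & \tau>0.67\;\tau_{\nu\bar\nu}(m/2)\,.
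 \end{array}
\end{equation}
The 90\,\% C.L. limits of~\cite{IC23} cover masses from 10\,GeV to 40\,TeV and reach about $10^{27}$\,s. Where they have this value, the lifetime must exceed about $7\times10^{26}$\,s for the $3\nu$ and $4\nu$ decays. For every decay with $d\le6$ and $N\ge1$ it must exceed about $2\times10^{26}$\,s. For comparison, the Super-Kamiokande bounds of~\cite{CGIT} did not reach $10^{26}$\,s even for a line.

These numbers inherit the halo model of~\cite{IC23} and our three assumptions about the detector. Given the full detector response, the last two assumptions can be dropped by using the true $R$ as the acceptance in equation~(\ref{eta}).

\subsection{Information in a Reconstructed Spectrum}

Suppose now that a signal is found. By section~\ref{converse}, for any fermionic model there is a scalar model with the same mass, no higher operator dimension and exactly the same prompt spectral shape, and vice versa. The normalisations can be matched through the lifetime. The sky maps and the redshifted extragalactic fluxes then agree too, and the construction can be repeated for each neutrino mass eigenstate.

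The similarity observed in~\cite{CGIT} therefore becomes an exact degeneracy once all operators are allowed. Better resolution or more statistics cannot remove it. Determining the spin requires information on the other decay products, or an assumption about the model.

The spectrum does constrain the operator dimension, even if the mass is unknown, because $w$ does not depend on the energy scale. By equation~(\ref{width}), a prompt halo spectrum with $w>w_d$ cannot come from operators of dimension at most $d$.

A narrow spectrum is also informative. The two continua in equation~(\ref{three}) have $w=1/15$ and $w=1/9$. A mixture with weights $c_i$ and means $\bar x_i$ has $\av{x^2}\ge\frac{16}{15}\sum_ic_i\bar x_i^2\ge\frac{16}{15}\bar x^2$. An intrinsic relative width below $1/\sqrt{15}\simeq26\,\%$ thus requires either a line component or an operator of dimension at least seven.

\section{Conclusions}
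\label{Conclusions}

We have determined all prompt neutrino spectra that local operators can produce in dark matter decay, at leading order and for light decay products. The allowed set depends only on the operator dimension. Up to dimension six it is generated by a line and two continua, so a search over mixtures of three templates covers the prompt signal of every such model. Scalar and spin-1/2 dark matter fill the same set at every dimension.

This classification gives the exact worst-case event rate for any detector, and with it lifetime limits that need no choice of decay channel. In a simple model of the IceCube line searches, decays into neutrinos alone weaken the line limit by less than a factor of three up to dimension eight, apart from a shift in the mass at which it is read off. This supports, within the class considered, the use of neutrino line limits as a bound on the total lifetime~\cite{PR}.

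When charged particles accompany the neutrinos, gamma-ray and cosmic-ray limits are often stronger. Equation~(\ref{degree}) and the positivity condition hold for every helicity, so the same method can be applied to those messengers. We have not treated final states near a mass threshold, light mediators, or the electroweak cascades that matter at very large masses.

\end{document}
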